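\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\newcommand{\bl}{\boldsymbol l}
\newcommand{\bm}{\boldsymbol m}
\newcommand{\be}{\boldsymbol e}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}

\title{A Littlewood--Richardson rule for the quot schemes\\ of points on a curve}
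\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be a vector bundle on a smooth projective curve $C$. The Bia\l ynicki-Birula cells identify the cohomology of the quot scheme $\Quot(E,n)$ with a sum of cohomology groups of products of symmetric powers of $C$. We compute the whole multiplication table in these terms, by a rule that uses neither subtraction nor division. The rule holds in integral cohomology and in the integral Chow ring, in any characteristic, and also equivariantly. On the projective line the structure constants are non-negative integers.

We also compute the products on the filt schemes. In rank at least two, we show that positivity fails on every filt scheme which is not a quot scheme.
\end{abstract}

\section{Introduction}

Fix a smooth connected projective curve $C$ of genus $g$ over an algebraically closed field, and a vector bundle $E$ of rank $r$ on $C$. The quot scheme $\Quot(E,n)$ parametrizes the subsheaves of $E$ of colength $n$. The filt scheme $\Filt(E,\bl)$ parametrizes the flags of subsheaves whose successive colengths are the entries of $\bl$. We write $A(X)$ for the integral Chow ring of $X$ or, over $\mathbb C$, for its integral cohomology ring.

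Choose subbundles $0=E_0\subset E_1\subset\dots\subset E_r=E$ with line bundle quotients $L_\alpha=E_{\alpha+1}/E_\alpha$. A subsheaf $K$ induces a subsheaf $L_\alpha(-D_\alpha)$ of each $L_\alpha$. Fixing the degrees $\bm=(m_0,\dots,m_{r-1})$ of the divisors $D_\alpha$ defines a cell in $\Quot(E,n)$, which is an affine bundle over $C^{(\bm)}=\prod_\alpha C^{(m_\alpha)}$. The closures of the cells give an additive isomorphism
\[
 \xi:\bigoplus_{|\bm|=n}A(C^{(\bm)})\longrightarrow A(\Quot(E,n)),
 \qquad a\in A(C^{(\bm)})\longmapsto \xi(\bm;a).
\]
The classes $\xi(\bm;a)$ play the role of Schubert classes.

Mochizuki \cite{Mo} studied the product of these classes in rational cohomology, by pulling them back to the complete filt scheme. He filtered the ring by the codimension of the cells and determined the associated graded ring, that is, the leading term of $\xi(\bl;a)\,\xi(\bm;b)$. He also described the ring itself as a quotient of a ring of symmetric polynomials over $H^*(C^n)$, and gave polynomial representatives of the classes.

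Several other descriptions have appeared since then. Braden, Chen and Sottile \cite{BCS} treated $C=\PP^1$ by localization. Marian and Negu\c t \cite{MN} constructed a Yangian action, a basis, and formulas for multiplication by the universal classes. Kaushik \cite{Ka} extended the action and the basis to filt schemes. Jindal and Lim \cite{JL} computed the ideal of relations through the Hall algebra of torsion sheaves. Lim and Oprea \cite{LO} found a monomial basis and proved that the perverse filtration is multiplicative; see their paper also for Gautam's presentation in genus $0$. These descriptions of the ring have rational coefficients. We know of no earlier rule for the product of two arbitrary basis elements, and of no positivity statement for it.

We give such a rule over $\ZZ$. Let $M=(m_{\beta\alpha})$ be a matrix of non-negative integers with sum $n$, whose rows and columns are numbered $0,\dots,r-1$. A point of $C^{(M)}=\prod C^{(m_{\beta\alpha})}$ is a matrix $D$ of effective divisors. For $\beta\ge1$, a \emph{move} at the position $(\beta,\alpha)$ is a decomposition into effective divisors
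\[
 D_{\beta\alpha}=N+G+\sum_{\delta<\beta,\ \gamma>\alpha}H_{\delta\gamma},
 \qquad H_{\delta\gamma}\le D_{\delta\gamma},
\]
where $N=0$ if $\alpha=r-1$. The move empties the position $(\beta,\alpha)$ and redistributes the parts:
\begin{itemize}
\item $N$ is added at $(\beta-1,\alpha+1)$;
\item $G$ is added at $(\beta-1,\alpha)$;
\item $H_{\delta\gamma}$ is removed from $(\delta,\gamma)$, and is added at both $(\beta-1,\gamma)$ and $(\delta,\alpha)$.
\end{itemize}
Fix $M$ and the list $\mu$ of the degrees of $N$, $G$ and the $H_{\delta\gamma}$. The moves with these degrees form a product $Y_\mu$ of symmetric powers of $C$. Its coordinates are $N$, $G$, $H_{\delta\gamma}$, $D_{\delta\gamma}-H_{\delta\gamma}$ and the remaining entries of $D$. The matrices before and after the move give morphisms $i_\mu:Y_\mu\to C^{(M)}$ and $o_\mu:Y_\mu\to C^{(M_\mu)}$. We define operators on $\bigoplus_M A(C^{(M)})$ by
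\begin{equation}\label{eq:R}
\begin{gathered}
 R_{\beta\alpha}(c)=\sum_\mu o_{\mu*}\bigl(e(L_{\beta-1},L_\alpha|_G)\cdot i_\mu^*c\bigr),\\
 R_\beta=R_{\beta,r-1}\cdots R_{\beta,1}R_{\beta,0},\qquad R=R_1R_2\cdots R_{r-1}.
\end{gathered}
\end{equation}
Here $e(L,L'|_G)$ is the top Chern class of the bundle with fibre $\Hom(L,L'|_G)$. For trivial $E$ this factor simply imposes $G=0$. After $R$ is applied, only the row $0$ is occupied, so that $\xi$ can be applied to the result. Our main result, Theorem \ref{thm:main}, is the formula
\begin{equation}\label{eq:main}
 \xi(\bl;a)\cdot\xi(\bm;b)=\xi\Bigl(R\sum_M\row^*a\cdot\col^*b\Bigr).
\end{equation}
The sum is over the matrices with row sums $\bl$ and column sums $\bm$. The maps $\row$ and $\col$ add the divisors along the rows and the columns.

The formula holds for all $C$, $E$ and $n$, and also equivariantly. Its leading term is the integral form of Mochizuki's graded ring (Corollary \ref{cor:graded}). Every $E$ has a flag for which all the operators $R_{\beta\alpha}$ are effective correspondences. For $C=\PP^1$ we obtain a $\ZZ$-basis with non-negative structure constants (Corollary \ref{cor:positive}), although the quot scheme is not homogeneous in general.

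It is natural to ask for a positive rule on all filt schemes. No such rule exists in these bases: for $r\geq2$, negative coefficients occur on every filt scheme with two or more non-zero steps (Proposition \ref{prop:negative}). We give a signed recursion which determines all their integral cohomology rings (Corollary \ref{cor:signed}); we do not claim that it is free of cancellation. The multiplication by classes coming from the quot scheme remains positive (Theorem \ref{thm:module}).

The complete filt scheme does not suffice to prove \eqref{eq:main}, because the pull-back to it may kill torsion in the Chow ring. We work instead with cycles on the partial filt schemes. The main calculation, Proposition \ref{prop:key}, determines the zero scheme of one section on the closure of a cell. The idea of moving one piece at a time comes from the degenerations of Vakil \cite{Va} and Knutson \cite{Kn} for Grassmannians, and from Sottile's Pieri rule \cite{So}. There is also an analogy with the rules for Hall--Littlewood functions in \cite{ZJ,GWZ}. We use no results from these papers.

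\section{Preliminary}

\subsection{Notation}

Let $T$ be a torus, possibly trivial, which acts trivially on $C$ and acts on $E$ preserving the flag $E_\bullet$. From now on $A(X)$ is $CH_T^*(X)$, or $H_T^*(X,\ZZ)$ over $\mathbb C$. The identities between correspondences below are proved in $CH^*_T$, so they apply to both theories. We use the intersection theory of \cite{Fu,EG}.

\begin{itemize}
\item $C^{(m)}$ is the variety of effective divisors of degree $m$. Minima and maxima of divisors are taken pointwise.
\item For a torsion sheaf $\cG$ on $C$, we put $\dv\cG=\sum_x\operatorname{length}(\cG_x)\,x$.
\item Let $\cG$ be a flat family of torsion sheaves on $C$, and $F$ a vector bundle on $C$. The spaces $\Hom(F,\cG)$ form a vector bundle on the base of the family. Its top Chern class is $e(F,\cG)$. It is multiplicative in exact sequences in either argument.
\item $\PP(F)$ is the bundle of one-dimensional quotients of $F$.
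\item For a matrix $D=(D_{j\alpha})$ of divisors, $D_{\ge\gamma}$ is the sum of all the entries in the columns $\alpha\ge\gamma$. We call $D_{\ge0}$ the total divisor.
\end{itemize}

\subsection{The cells of a filt scheme}

Let $\bl=(l_1,\dots,l_h)$ be non-negative integers with sum $n$. A point of $\Filt(\bl)=\Filt(E,\bl)$ is a flag
\[
 K=(E=K_0\supset K_1\supset\dots\supset K_h)
\]
in which the \emph{block} $\cG_j=K_{j-1}/K_j$ has length $l_j$. The scheme $\Filt(\bl)$ is a tower of relative quot schemes of vector bundles. Hence it is a smooth projective variety of dimension $rn$. We pull back classes from $C^{(\bl)}$ along $(\dv\cG_j)_j$ without further mention.

Define effective divisors $D_{j\alpha}(K)$, for $1\le j\le h$ and $0\le\alpha<r$, by the condition that the image of $K_j\cap E_{\alpha+1}$ in $L_\alpha$ is $L_\alpha(-\sum_{i\le j}D_{i\alpha}(K))$. Then
\begin{equation}\label{eq:corner}
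 \dv\bigl(E/(K_j+E_\gamma)\bigr)=\sum_{i\le j,\ \alpha\ge\gamma}D_{i\alpha}(K).
\end{equation}
The matrix $M=(m_{j\alpha})$ of the degrees is the \emph{type} of $K$. Its row sums are $\bl$. Put
\[
 \co(M)=\sum_{j,\alpha}\alpha\,m_{j\alpha},\qquad d(M)=(r-1)n-\co(M).
\]
We write $\co(K)$ for the value of $\co$ on the type of $K$. It equals $\sum_{\gamma\ge1}\deg D(K)_{\ge\gamma}$ and depends only on $K_h$. By \eqref{eq:corner} it is upper semicontinuous.

The flags of type $M$ form a locally closed subscheme $U(M)$, on which the sheaves in \eqref{eq:corner} are flat. The map $K\mapsto D(K)$ makes $U(M)$ a tower of affine bundles over $C^{(M)}$ of total rank $d(M)$. To see this, we construct the $K_j$ one at a time, which reduces us to $h=1$. Suppose that the divisors and $K'=K_1\cap E_\alpha$ are given. The choices of $K_1\cap E_{\alpha+1}$ are the liftings of $L_\alpha(-D_{1\alpha})$ to $E_{\alpha+1}/K'$. They form a torsor under $\Hom(L_\alpha(-D_{1\alpha}),E_\alpha/K')$, which has dimension $\sum_{\beta<\alpha}m_{1\beta}$. These dimensions add up to $d(M)$.

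Let $X(M)\subset C^{(M)}\times\Filt(\bl)$ be the closure of the graph of $U(M)\to C^{(M)}$. It is a variety of dimension $n+d(M)$. As a correspondence, it defines
\[
 \xi(M;\cdot):A(C^{(M)})\longrightarrow A(\Filt(\bl)).
\]
When $E=\bigoplus L_\alpha$, the $U(M)$ are the Bia\l ynicki-Birula cells \cite{BB}, and these are the maps considered in \cite{Mo}.

We recall a theorem of Karpenko \cite[\S66]{EKM}. Suppose that a smooth projective variety is filtered by closed subsets whose differences are affine bundles over smooth projective varieties. Then the closures of the graphs identify its integral Chow motive with a sum of twists of the motives of the bases. We order the cells by the sum of the degrees in \eqref{eq:corner}, and apply the theorem to projective approximations of the Borel construction. We obtain
\begin{equation}\label{eq:basis}
 \xi:\bigoplus_M A(C^{(M)})\xrightarrow{\ \sim\ }A(\Filt(\bl)).
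\end{equation}

Over a point $D\in C^{(M)}$ with reduced total divisor, a flag is a choice of a point of $\PP(E_x)$ for each $x$ in that divisor. Over the open set of such $D$, the variety $X(M)$ is the smooth family with fibre
\begin{equation}\label{eq:generic}
 \prod_{j,\alpha}\ \prod_{x\in D_{j\alpha}}\PP\bigl((E/E_\alpha)_x\bigr).
\end{equation}

\subsection{Some lemmas}

\begin{lem}\label{lem:bound}
\begin{enumerate}
\item If $(D,K)\in X(M)$, then for all $j$ and $\gamma$ we have
\[
 \sum_{i\le j,\ \alpha\ge\gamma}D_{i\alpha}(K)\ \ge\sum_{i\le j,\ \alpha\ge\gamma}D_{i\alpha},
\]
with equality for $\gamma=0$. In particular $\co(K)\ge\co(M)$.
\item The flags with a given total divisor and with $\co(K)\ge c$ form a set of dimension at most $(r-1)n-c$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the condition that $E/(K_j+E_\gamma)$ has a quotient whose divisor is the right hand side. It is closed, since relative quot schemes are proper, and it holds on the graph. This gives the inequality. For $\gamma=0$ the degrees agree. The set in the second claim is a finite union of fibres of the maps $U(M)\to C^{(M)}$ with $\co(M)\ge c$.
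\end{proof}

Let $\pi:\Filt(\bl')\to\Filt(\bl)$ be a morphism which merges consecutive blocks, by forgetting some intermediate terms of the flag. Adding the corresponding rows sends a type $M'$ to a type $M=\pi(M')$. It also gives a finite flat morphism $q:C^{(M')}\to C^{(M)}$. The second formula below is the integral form of a formula in \cite[\S4.2, \S4.5]{Mo}.

\begin{lem}\label{lem:merge}
We have
\[
 \pi_*\xi(M';a)=\xi(\pi(M');q_*a),\qquad
 \pi^*\xi(M;a)=\sum_{\pi(M')=M}\xi(M';q^*a).
\]
\end{lem}

\begin{proof}
It suffices to prove
\[
 (1\times\pi)_*[X(M')]=(q\times1)^*[X(M)],\qquad
 (1\times\pi)^![X(M)]=\sum_{\pi(M')=M}(q\times1)_*[X(M')].
\]
Each term is a class of dimension $n+d(M)$. It is supported on the closed set of pairs $(D,K)$ which have the same total divisor and satisfy $\co(K)\ge\co(M)$. By Lemma \ref{lem:bound}, the part of this set where the total divisor is not reduced has smaller dimension. So we may assume that the total divisor is reduced. There $\pi$ and $q$ are \'etale, and both equalities follow from \eqref{eq:generic}.
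\end{proof}

\begin{lem}\label{lem:dominant}
Suppose that the $j$-th row of $M$ vanishes outside the column $v_j$, where $v_1\ge\dots\ge v_h$. Then $C^{(M)}=C^{(\bl)}$, and
\[
 \xi(M;a)=a\cdot\prod_j e(E_{v_j},\cG_j).
\]
\end{lem}

\begin{proof}
Impose the conditions $E_{v_j}\subset K_j$ for $j=1,\dots,h$ in turn. At the $j$-th step we already have $E_{v_j}\subset K_{j-1}$, so the new condition is the vanishing of a section of $\Hom(E_{v_j},\cG_j)$. Moreover $E_{v_j}$ is a subbundle of $K_{j-1}$, and the condition replaces the relative quot scheme of $K_{j-1}$ by that of $K_{j-1}/E_{v_j}$. Thus each zero scheme is smooth and irreducible of the expected codimension. The last one contains $U(M)$ and has the same dimension. Its graph over $C^{(\bl)}$ is therefore $X(M)$.
\end{proof}

\section{Some products in $A(\Filt(\bl))$}

\subsection{Statement}

Let $h\ge2$, and fix a column $\alpha$. Let $M$ be a type with the following two properties.
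\begin{itemize}
\item The first row vanishes in the columns $\le\alpha$. We allow $l_1=0$.
\item The second row vanishes outside the column $\alpha$.
\end{itemize}
In this section the letter $p$ runs over the positions $(j,\gamma)$ with $j\ge3$ and $\gamma>\alpha$. For $D\in C^{(M)}$ we put $B=D_{2\alpha}$.

We use moves as in the introduction, except that the parts of $B$ stay in the second row. Thus a move is a decomposition
\[
 B=N+G+\sum_pH_p,\qquad H_p\le D_p,
\]
with $N=0$ if $\alpha=r-1$. In the new matrix, the entry at $(2,\alpha)$ is $G$, and $N$ is added at $(2,\alpha+1)$. Each $H_{j\gamma}$ is removed from $(j,\gamma)$ and is added at $(2,\gamma)$ and $(j,\alpha)$. We define $\mu$, $Y_\mu$, $i_\mu$, $o_\mu$ and $M_\mu$ as before.

\begin{prop}\label{prop:key}
For every $T$-equivariant line bundle $L$ on $C$ and every $a\in A(C^{(M)})$,
\[
 e(L,\cG_2)\cdot\xi(M;a)=\sum_\mu\xi\Bigl(M_\mu;\,o_{\mu*}\bigl(e(L,L_\alpha|_G)\cdot i_\mu^*a\bigr)\Bigr).
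\]
\end{prop}

We will prove the following equality in $CH_T^*(C^{(M)}\times\Filt(\bl))$. The proposition follows from it by the projection formula.
\begin{equation}\label{eq:corr}
 e(L,\cG_2)\cdot[X(M)]=\sum_\mu(i_\mu\times1)_*\bigl(e(L,L_\alpha|_G)\cdot(o_\mu\times1)^*[X(M_\mu)]\bigr).
\end{equation}

\subsection{Calculation}

\subsubsection{A reduction}

Fix $x\in C$. In the Grothendieck group of $C$ we have $[\cO(mx)]=1+m[\cO_x]$. Hence, for any flat family $\cG$ of torsion sheaves,
\[
 c\bigl(\Hom(L(-mx),\cG)\bigr)=c\bigl(\Hom(L,\cG)\bigr)\cdot(1+\theta)^m,
\]
where $\theta$ is a sum of classes of positive degree, independent of $m$. After replacing $L$ by $L(-mx)$, the difference of the two sides of \eqref{eq:corr} is therefore a finite sum $\sum_s\binom ms c_s$. If such a sum vanishes for all large $m$, then it vanishes for all $m$, as one sees by taking successive differences.

We may thus assume that $\deg(L^{-1}\otimes L_\alpha)\ge2g-1+n$. Then the $T$-module $V=\Hom(L,L_\alpha)$ surjects onto $\Hom(L,L_\alpha|_Q)$ for every effective divisor $Q$ of degree at most $n$.

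\subsubsection{A section and its expected zeros}

The inclusions $E_{\alpha+1}\subset K_1$ and $E_\alpha\subset K_2$ hold on $U(M)$, and hence on the variety $X(M)$. So there is a morphism $L_\alpha\to\cG_2$ over $X(M)$. Composing it with $\varphi\in V$, we obtain an invariant section $s$ of the bundle $\Hom(L,\cG_2)$ on $V\times X(M)$. Let $Z$ be its zero scheme. Every component of $Z$ has dimension at least
\[
 \nu=\dim V+n+d(M)-l_2.
\]

Let $V_\mu\subset V\times Y_\mu$ be the vector subbundle defined by $\varphi|_G=0$. Put
\[
 W_\mu=V_\mu\times_{C^{(M_\mu)}}U(M_\mu)\ \subset\ V_\mu\times\Filt(\bl).
\]
It is smooth and irreducible. Its dimension is $\nu$, because
\[
 \dim V_\mu=\dim V+n-\deg G-\sum_p\deg H_p,\qquad d(M_\mu)=d(M)-\deg N.
\]
We call $y\in Y_\mu$ \emph{general} if its coordinate divisors are reduced and pairwise disjoint. Then the total divisor has a double point at each point of each $H_p$, and its other points are simple.

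Let $Z_\mu$ be the closure of the image of $W_\mu$ in $V\times C^{(M)}\times\Filt(\bl)$ under $i_\mu$. The map $i_\mu$ is unramified at a general $y$. At a general point of $V_\mu$ we recover the move from $(\varphi,D)$, as $H_p=\min(B,D_p)$ and $G=\min(B,\dv\varphi)$. Hence $W_\mu\to Z_\mu$ is birational, and the $Z_\mu$ are distinct.

\subsubsection{A dimension estimate}

Let $S_\mu$ be the constructible set of the points $(\varphi,y,K)\in V_\mu\times\Filt(\bl)$ such that $D'=o_\mu(y)$ satisfies the following conditions.
\begin{enumerate}
\item[(a)] $D(K)$ and $D'$ have the same row sums.
\item[(b)] $D(K)_{\ge\gamma}\ge D'_{\ge\gamma}$ for all $\gamma$.
\item[(c)] $\sum_{j\le2,\,\gamma>\alpha}D_{j\gamma}(K)\ge\sum_{j\le2,\,\gamma>\alpha}D'_{j\gamma}$.
\end{enumerate}

\begin{lem}\label{lem:S}
We have $\dim(S_\mu\setminus W_\mu)<\nu$.
\end{lem}

\begin{proof}
By (b) we have $\co(K)\ge\co(M_\mu)$. By Lemma \ref{lem:bound}, the part of $S_\mu$ where $y$ is not general, or where this inequality is strict, has dimension less than $\nu$.

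Take a point in the remaining part. Equality holds in (b), so $D(K)$ and $D'$ have the same row sums and the same column sums. These sums determine the position of each simple point. For a double point lying in $H_{j\gamma}$ they leave two possibilities: the positions $(2,\gamma),(j,\alpha)$, or the positions $(2,\alpha),(j,\gamma)$. Condition (c) excludes the second. Thus $D(K)=D'$, and the point lies in $W_\mu$.
\end{proof}

\begin{lem}\label{lem:Z}
Every irreducible component of $Z$ is one of the $Z_\mu$.
\end{lem}

\begin{proof}
Let $(\varphi,D,K)\in Z$, and put $G=D_{2\alpha}(K)$. Since $E_{\alpha+1}\subset K_1$, the image of $L_\alpha\to\cG_2$ is $L_\alpha|_G$. Hence $\varphi|_G=0$.

Let $Q=\dv\cG_1$ and $P=\sum_pD_p$, so that $D_{\ge\alpha+1}=Q+P$. The first row of $D(K)$ lies in the columns $>\alpha$ and has sum $Q$. The second lies in the columns $\ge\alpha$ and has sum $B$. Therefore
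\begin{equation}\label{eq:tworows}
 \sum_{j\le2,\ \gamma>\alpha}D_{j\gamma}(K)=Q+B-G.
\end{equation}
Together with Lemma \ref{lem:bound}, this gives
\[
 D(K)_{\ge\alpha+1}\ \ge\ Q+\max(B-G,P)=D_{\ge\alpha+1}+N,
\]
where $H=\min(B-G,P)$ and $N=B-G-H$. If $\alpha=r-1$, then $G=B$ and $N=0$. Write $H=\sum_pH_p$ with $0\le H_p\le D_p$. We obtain a move $y\in Y_\mu$ for some $\mu$, with $i_\mu(y)=D$.

This move preserves the row sums. It increases $D_{\ge\alpha+1}$ by $N$, and it preserves $D_{\ge\gamma}$ for every other $\gamma$. So (a) and (b) hold, by the last inequality and Lemma \ref{lem:bound}. Condition (c) holds by \eqref{eq:tworows}.

Thus the images of the $S_\mu$ cover $Z$. Since every component of $Z$ has dimension at least $\nu$, the claim follows from Lemma \ref{lem:S}.
\end{proof}

\subsubsection{The multiplicities}

\begin{lem}\label{lem:mult}
Each $Z_\mu$ is contained in $Z$. At a general point of $Z_\mu$, the variety $V\times X(M)$ is smooth and $s$ is transversal to the zero section.
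\end{lem}

\begin{proof}
Take a general point $(\varphi,y,K)$ of $W_\mu$, and put $D=i_\mu(y)$. Every row sum of $D$ is reduced. So a numbering of the $n$ points gives a point of $C^n$ at which the maps to $C^{(M)}$ and to $C^{(\bl)}$ are both \'etale.

A torsion sheaf decomposes according to its support. Hence $\Filt(\bl)$ is \'etale locally a product, with a factor $\PP(E)$ for each simple point and a factor $\Filt(E,(1,1))$ for each double point. The variety $X(M)$ is the closure of the family \eqref{eq:generic}, so it is locally the product of the corresponding closures. The section $s$ has one component for each point of $B$. We examine the factors.

For a simple point $x$ in the column $\delta$ of $D$, the factor of $X(M)$ is the smooth variety $\PP(E/E_\delta)$. If $x\in B$, the component of $s$ is $\varphi(x)f$, where $f$ is an equation of $\PP(E/E_{\alpha+1})$ in $\PP(E/E_\alpha)$. If $x\in N$, then $f=0$ and $\varphi(x)\ne0$ at our point. If $x\in G$, then $f\ne0$ and $\varphi(x)=0$.

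Now consider a double point in $H_{j\gamma}$. Denote by $x_1$ the moving point in the position $(2,\alpha)$, and by $x_2$ the one in the position $(j,\gamma)$. Choose a local coordinate $z$ on $C$, and put $z_i=z(x_i)$. Choose a local frame $\epsilon_0,\dots,\epsilon_{r-1}$ of $E$ adapted to the flag. On the open subset of $\Filt(E,(1,1))$ where $\epsilon_\gamma$ generates the quotient of length two, the two quotients are
\[
 E\to\cO_{x_1+x_2}\to\cO_{x_1},\qquad
 \epsilon_\gamma\mapsto1,\qquad\epsilon_\delta\mapsto a_\delta+b_\delta(z-z_1)\quad(\delta\ne\gamma).
\]
The functions $z_1,z_2,a_\delta,b_\delta$ are coordinates there. For $x_1\ne x_2$, the conditions in \eqref{eq:generic} say that $E_\alpha$ maps to zero at $x_1$ and that $E_\gamma$ maps to zero at $x_2$. The closure is the smooth variety
\[
 a_\delta=b_\delta=0\quad(\delta<\alpha),\qquad
 a_\delta=b_\delta(z_1-z_2)\quad(\alpha\le\delta<\gamma).
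\]
On it the component of $s$ is $\varphi(x_1)a_\alpha=\varphi(x_1)\,b_\alpha\,(z_1-z_2)$.

The corresponding factor of $W_\mu$ is the cell, over the diagonal, whose first block is in the column $\gamma$ and whose second block is in the column $\alpha$. It is irreducible, and it meets our chart in the non-empty set
\[
 z_1=z_2,\qquad a_\delta=0\ \ (\delta<\gamma),\qquad b_\delta=0\ \ (\delta<\alpha),\qquad b_\alpha\ne0.
\]
So our general point lies in the chart and on the closure above, and $\varphi(x_1)b_\alpha\ne0$ there.

We have shown that our point lies in $Z$ and that $V\times X(M)$ is smooth at it. Up to units, the equations of $Z$ are $f=0$ for the points of $N$, $\varphi(x)=0$ for the points of $G$, and $z_1=z_2$ for the double points. Their differentials are independent, because $V$ surjects onto $\Hom(L,L_\alpha|_G)$.
\end{proof}

\subsubsection{End of the proof}

By Lemmas \ref{lem:Z} and \ref{lem:mult}, we have
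\[
 e(L,\cG_2)\cdot[V\times X(M)]=\sum_\mu[Z_\mu].
\]
On the other hand, consider the refined pull-back of $[X(M_\mu)]$ along the morphism of smooth varieties $V_\mu\to C^{(M_\mu)}$. It has dimension $\nu$, and its support lies in $S_\mu$ by Lemma \ref{lem:bound}. The graph of $U(M_\mu)$ is open in $X(M_\mu)$ and smooth over $C^{(M_\mu)}$. By Lemma \ref{lem:S}, the pull-back is therefore $[\overline{W_\mu}]$.

The class of $V_\mu$ in $V\times Y_\mu$ is $e(L,L_\alpha|_G)$. Hence $[Z_\mu]$ is the pull-back to $V\times C^{(M)}\times\Filt(\bl)$ of the $\mu$-th term on the right of \eqref{eq:corr}. All the cycles used are $T$-invariant, and the pull-back along the vector bundle with fibre $V$ is an isomorphism on $CH_T^*$. This proves \eqref{eq:corr} and Proposition \ref{prop:key}. \qed

\section{The structure of the ring $A(\Quot(E,n))$}

\subsection{The product formula}

\begin{thm}\label{thm:main}
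Let $\bl,\bm\in\ZZ_{\ge0}^r$ have sum $n$, and let $a\in A(C^{(\bl)})$ and $b\in A(C^{(\bm)})$. Let $R$ be the operator \eqref{eq:R}. Then
\[
 \xi(\bl;a)\cdot\xi(\bm;b)=\xi\Bigl(R\sum_M\row^*a\cdot\col^*b\Bigr)
\]
in $A(\Quot(E,n))$, where $M$ runs over the matrices with row sums $\bl$ and column sums $\bm$.
\end{thm}

\begin{proof}
For $\bl=(l_0,\dots,l_{r-1})$, put $\Filt[\bl]=\Filt((l_{r-1},\dots,l_0))$. We call its blocks $\cG^{r-1},\dots,\cG^0$, in this order, and we number the rows of its types accordingly. Let $\pi:\Filt[\bl]\to\Quot(E,n)$ be the projection. For a matrix $M$ with row sums $\bl$, put
\[
 \varepsilon_{\bl}=\prod_\beta e(E_\beta,\cG^\beta),\qquad
 \zeta(M;c)=\pi_*\bigl(\varepsilon_{\bl}\cdot\xi(M;c)\bigr).
\]
This defines an additive map $\zeta$ on $\bigoplus_MA(C^{(M)})$. On the matrices concentrated in the row $0$ it agrees with $\xi$.

Lemmas \ref{lem:merge} and \ref{lem:dominant} give $\xi(\bl;a)=\pi_*(a\,\varepsilon_{\bl})$. We also have $a\cdot\xi(M;c)=\xi(M;\row^*a\cdot c)$, since the two maps $X(M)\to C^{(\bl)}$ agree. The projection formula and Lemma \ref{lem:merge} now give
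\[
 \xi(\bl;a)\cdot\xi(\bm;b)=\pi_*\bigl(\varepsilon_{\bl}\cdot a\cdot\pi^*\xi(\bm;b)\bigr)
 =\sum_M\zeta(M;\row^*a\cdot\col^*b).
\]

Let $\beta\ge1$. Suppose that $M$ vanishes in the rows $>\beta$, and also in the positions $(\beta,\alpha')$ with $\alpha'<\alpha$. This is the situation in which $R_{\beta\alpha}$ is applied in the composite $R$. So it remains to show that, for such $M$ and $c\in A(C^{(M)})$,
\begin{equation}\label{eq:straight}
 \zeta(c)=\zeta(R_{\beta\alpha}c).
\end{equation}

Let $\bl$ be the row sums of $M$, and put $m=m_{\beta\alpha}$. Define $\bl'$ by subtracting $m$ from $l_\beta$ and adding it to $l_{\beta-1}$. Consider
\[
 \Filt[\bl]\xleftarrow{\ \pi_1\ }\Filt\bigl((l_\beta-m,\,m,\,l_{\beta-1},\dots,l_0)\bigr)\xrightarrow{\ \pi_2\ }\Filt[\bl'].
\]
Here $\pi_1$ merges the first two blocks, and $\pi_2$ merges the second and the third. Both commute with the projections to $\Quot(E,n)$. The Whitney formula gives
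\[
 \pi_1^*\varepsilon_{\bl}=e(L_{\beta-1},\cG_2)\cdot\pi_2^*\varepsilon_{\bl'}.
\]
Let $M'$ be the type for the middle variety obtained from $M$ by placing the entry $m_{\beta\alpha}$ in a second row of its own. Then $C^{(M')}=C^{(M)}$, and $\xi(M;c)=\pi_{1*}\xi(M';c)$ by Lemma \ref{lem:merge}. Therefore
\[
 \zeta(M;c)=\pi_*\Bigl(\varepsilon_{\bl'}\cdot\pi_{2*}\bigl(e(L_{\beta-1},\cG_2)\cdot\xi(M';c)\bigr)\Bigr).
\]
The type $M'$ satisfies the hypotheses of Proposition \ref{prop:key}, which we apply with $L=L_{\beta-1}$. By Lemma \ref{lem:merge}, $\pi_{2*}$ then adds the second row to the row $\beta-1$. This turns the moves of Proposition \ref{prop:key} into the moves at $(\beta,\alpha)$, and we obtain \eqref{eq:straight}.
\end{proof}

\subsection{Some corollaries}

Let $F_c$ be the sum of the images of the maps $\xi(\bm;\cdot)$ with $\co(\bm)\le c$. This is the filtration of \cite{Mo}.

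\begin{cor}\label{cor:graded}
The filtration is multiplicative. In the associated graded ring,
\[
 \xi(\bl;a)\cdot\xi(\bm;b)\equiv\sum_M\xi\bigl(\operatorname{ad}_*(\row^*a\cdot\col^*b)\bigr).
\]
Here $M$ runs over the matrices in Theorem \ref{thm:main} with $m_{\beta\alpha}=0$ for $\alpha+\beta\ge r$, and $\operatorname{ad}(D)_\gamma=\sum_{\alpha+\beta=\gamma}D_{\beta\alpha}$.
\end{cor}

\begin{proof}
The number $\sum(\alpha+\beta)m_{\beta\alpha}$ is initially $\co(\bl)+\co(\bm)$. A move lowers it by $\deg G+\sum\deg H_{\delta\gamma}$. So only the moves with $N=D_{\beta\alpha}$ contribute to the graded ring.
\end{proof}

\begin{cor}\label{cor:positive}
Let $T$ be trivial. Every $E$ has a flag for which each $R_{\beta\alpha}$ is given by an effective correspondence.

If $C=\PP^1$, then for this flag the classes $\xi(\bm;\eta)$, where $\eta$ runs over the non-zero monomials in the hyperplane classes of $C^{(\bm)}=\prod\PP^{m_\alpha}$, form a $\ZZ$-basis of $A(\Quot(E,n))$ with non-negative structure constants.
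\end{cor}

\begin{proof}
Choose a line bundle $L$ such that $E\otimes L^{-1}$ is globally generated. By a dimension count, $r-1$ general sections of it are independent at every point. They give a flag with $L_0=\dots=L_{r-2}=L$ and with $L^{-1}\otimes L_{r-1}$ globally generated.

Each $L_{\beta-1}^{-1}\otimes L_\alpha$ in \eqref{eq:R} thus has a non-zero section, with divisor $P$, say. The induced section of $\Hom(L_{\beta-1},L_\alpha|_G)$ on $C^{(\deg G)}$ vanishes on the finite set $\{G\le P\}$. So its top Chern class is effective, which proves the first claim.

On a product of projective spaces, the effective classes are the non-negative combinations of monomials. They are preserved by products, pull-backs and push-forwards. Hence the second claim follows from \eqref{eq:basis} and Theorem \ref{thm:main}.
\end{proof}

\begin{exa}
Let $E=\cO^{\oplus2}$, and let $T$ be trivial. The position $(1,1)$ must be empty, and there is one move, at $(1,0)$. The product $\xi(\bl;a)\,\xi(\bm;b)$ is computed on the varieties of quadruples of divisors $(P,Q,N,H)$. We pull back $a$ and $b$ along
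\[
 (P+Q+H,\ N+H)\qquad\text{and}\qquad(P+N+H,\ Q+H),
\]
multiply, and push forward along $(P+H,\ Q+N+H)$.

For $n=2$, let $\Delta$ be the diagonal of $C\times C$, and put $\lambda=\xi((1,1);1)$. We find
\[
 \lambda^2=2\,\xi((0,2);1)+\xi((1,1);\Delta),\qquad\deg\lambda^4=\deg\Delta^2=2-2g.
\]
Thus in higher genus the rule is positive as an expression in effective correspondences, although the resulting intersection numbers can be negative.
\end{exa}

\section{General case}

\subsection{The complete filt scheme}

Let $\Filt_n=\Filt((1,\dots,1))$. Its types are the vectors $v\in\{0,\dots,r-1\}^n$, where $v_i$ is the column occupied in the $i$-th row. By \eqref{eq:basis}, the classes $\xi(v)=\xi(v;1)$ form a basis of $A(\Filt_n)$ over $A(C^n)$. We put $\xi(v)=0$ if some $v_i$ equals $r$.

Let $x_i$ be the support of $\cG_i$, and put $\omega_i=e(\cO,\cG_i)$. Let $t_{\alpha,i}$ be the pull-back of $c_1(L_\alpha)$ along $x_i$, and let $\Delta_{ij}$ be the class of $\{x_i=x_j\}$. We write $\be_i$ for the unit vectors and $\tau_{ij}$ for the transpositions. Since $\Filt_n$ is a tower of projective bundles over $C^n$, the $\omega_i$ generate $A(\Filt_n)$ over $A(C^n)$. For weakly decreasing $v$, Lemma \ref{lem:dominant} gives
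\begin{equation}\label{eq:dom}
 \xi(v)=\prod_i\prod_{\alpha<v_i}(\omega_i-t_{\alpha,i}).
\end{equation}

As in \cite{Mo}, the symmetric group acts additively by $\kappa(\sigma)(a\,\xi(v))=\sigma(a)\,\xi(\sigma v)$. Put $\kappa_i=\kappa(\tau_{i,i+1})$, and let $\pi_i$ merge the blocks $i$ and $i+1$. By Lemma \ref{lem:merge} we have $\pi_i^*\pi_{i*}=1+\kappa_i$. When $v_i=v_{i+1}$, this uses the identity $q^*q_*=1+\tau_{12}$ for the double cover $q:C^2\to C^{(2)}$. In particular, $\kappa_i$ commutes with multiplication by any class pulled back along $\pi_i$.

The first formula of the next lemma is in \cite[\S3.3]{Mo}. The second is the relation of the convolution algebra of torsion sheaves studied in \cite{MM}. We include the proofs, since we need them over $\ZZ$.

\begin{lem}\label{lem:hecke}
We have $\xi(\be_i)=\omega_i-t_{0,i}+\sum_{j<i}\Delta_{ji}$. As operators, $\kappa_i\,\omega_i=\omega_{i+1}\,\kappa_i+\Delta_{i,i+1}$.
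\end{lem}

\begin{proof}
The composite $L_0(-x_1-\dots-x_{i-1})\to K_{i-1}\to\cG_i$ is a section of a line bundle whose class is the right hand side of the first formula. It does not vanish on the open cell. Every divisorial component of the complement of that cell dominates $C^n$. So we can compute the zero divisor where the $x_j$ are distinct, and there it is $X(\be_i)$ by \eqref{eq:generic}. This proves the first formula. From $\kappa_i\xi(\be_i)=\xi(\be_{i+1})$ we then get $\kappa_i(\omega_i)=\omega_{i+1}+\Delta_{i,i+1}$.

Both sides of the second formula are $\tau_{i,i+1}$-semilinear over $A(C^n)$. Both commute with $\omega_i+\omega_{i+1}$, with $\omega_i\omega_{i+1}$, and with $\omega_j$ for $j\ne i,i+1$, as these classes are pulled back along $\pi_i$. So it suffices to compare them on $1$ and on $\omega_i$. We have treated $1$. For $\omega_i$, we have
\[
 \kappa_i(\omega_i^2)=(\omega_i+\omega_{i+1})\,\kappa_i(\omega_i)-\omega_i\omega_{i+1}
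 =\omega_{i+1}\,\kappa_i(\omega_i)+\Delta_{i,i+1}\,\omega_i.\qedhere
\]
\end{proof}

For $j\neq m$, put
\[
 \epsilon_{mj}(v)=\begin{cases}1&\text{if }j>m\text{ and }v_j>v_m,\\
 -1&\text{if }j<m\text{ and }v_j\le v_m,\\0&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{thm:monk}
For every $m$ and $v$,
\[
 (\omega_m-t_{v_m,m})\,\xi(v)=\xi(v+\be_m)+\sum_{j\ne m}\epsilon_{mj}(v)\,\Delta_{mj}\,\xi(\tau_{mj}v).
\]
\end{thm}

\begin{proof}
Consider the operators $\Omega_m=\omega_m+\sum_{j<m}\Delta_{jm}\kappa(\tau_{jm})$. Lemma \ref{lem:hecke} gives $\kappa_i\Omega_i\kappa_i=\Omega_{i+1}$, and $\kappa_i$ commutes with $\Omega_m$ for $m\ne i,i+1$. Hence $\kappa(\sigma)\Omega_m\kappa(\sigma)^{-1}=\Omega_{\sigma(m)}$ for all $\sigma$. The theorem is equivalent to
\[
 (\Omega_m-t_{v_m,m})\,\xi(v)=\xi(v+\be_m)+\sum_{j:\ v_j>v_m}\Delta_{mj}\,\xi(\tau_{mj}v).
\]
This assertion is compatible with permutations. So we may assume that $v$ is weakly decreasing and that $m$ is the first index with the value $v_m$. Then $v_j>v_m$ exactly when $j<m$, and $v+\be_m$ is weakly decreasing. The assertion now follows from \eqref{eq:dom}. If $v_m=r-1$, then $m=1$, and we also use $e(E,\cG_1)=0$.
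\end{proof}

\begin{rem}
The case $m=n$ is Theorem 3.1 of \cite{Mo}. For $m<n$ our formula differs from the one printed in Theorem 3.2 there, for instance in the sign of the terms with $v_j=v_m$. We do not use that formula.
\end{rem}

\begin{cor}\label{cor:signed}
For all types $u$ and $v$,
\begin{multline*}
 \xi(u+\be_m)\,\xi(v)=\xi(u)\,\xi(v+\be_m)+(t_{v_m,m}-t_{u_m,m})\,\xi(u)\,\xi(v)\\
 +\sum_{j\ne m}\Delta_{mj}\bigl(\epsilon_{mj}(v)\,\xi(u)\,\xi(\tau_{mj}v)-\epsilon_{mj}(u)\,\xi(\tau_{mj}u)\,\xi(v)\bigr).
\end{multline*}
This recursion determines the ring $A(\Filt_n)$. Together with Lemma \ref{lem:merge}, it determines the integral cohomology ring and the rational Chow ring of every $\Filt(\bl)$.
\end{cor}

\begin{proof}
Expand $\omega_m\xi(u)\xi(v)$ in two ways by Theorem \ref{thm:monk}. In each product on the right, the first factor has smaller $\co$ than $u+\be_m$, so the recursion ends at $\xi(0)=1$.

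The morphism $\Filt_n\to\Filt(\bl)$ is generically finite and surjective, so its pull-back is injective modulo torsion. The integral cohomology of $\Filt(\bl)$ is torsion free, by \eqref{eq:basis} and the corresponding result for symmetric powers of $C$ \cite{Mac}.
\end{proof}

\subsection{The extent of positivity}

Let $u$ and $v$ be types for $\Filt_n$. Choose $\sigma$ such that $\sigma^{-1}u$ is weakly decreasing, and put
\[
 \zeta(u,v)=\kappa(\sigma)\bigl(\xi(\sigma^{-1}u)\cdot\xi(\sigma^{-1}v)\bigr).
\]
This does not depend on $\sigma$, because $\xi(w)$ is pulled back along $\pi_i$ whenever $w_i=w_{i+1}$. Clearly $\zeta(0,v)=\xi(v)$. For a set $I$ of indices, put $\be_I=\sum_{i\in I}\be_i$.

\begin{thm}\label{thm:module}
If $f=\sum_vb_v\,\xi(v)$ is pulled back from $\Quot(E,n)$, then $\xi(u)f=\sum_vb_v\,\zeta(u,v)$.

For $u\ne0$, put $\beta=\max_iu_i$, $\alpha=\min\{v_i\mid u_i=\beta\}$ and $B=\{i\mid u_i=\beta,\ v_i=\alpha\}$. Then
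\[
 \zeta(u,v)=\sum e_G\prod_{i\in H}\Delta_{i,\phi(i)}\cdot\zeta(u-\be_B,\ \tau_\phi v+\be_N).
\]
The sum is over the partitions $B=N\sqcup G\sqcup H$, with $N=\emptyset$ if $\alpha=r-1$, and over the injections $\phi:H\to\{j\mid u_j<\beta,\ v_j>\alpha\}$. Here $\tau_\phi=\prod_{i\in H}\tau_{i,\phi(i)}$, and
\[
 e_G=\prod_{i\in G}\Bigl(t_{\alpha,i}-t_{\beta-1,i}-\sum_{j\in G,\ j<i}\Delta_{ji}\Bigr).
\]
In particular, if $E=\cO^{\oplus r}$ with the standard flag and $T$ is trivial, the coefficients of $\zeta(u,v)$ in the basis $\xi(w)$ are polynomials in the $\Delta_{ij}$ with non-negative integer coefficients.
\end{thm}

\begin{proof}
The operator $\kappa(\sigma)$ fixes $f$ and commutes with multiplication by $f$. This gives the first claim.

We have $e_G=e(L_{\beta-1},L_\alpha|_{\sum_{i\in G}x_i})$, so the recursion is compatible with permutations. We may therefore assume that $u$ is weakly decreasing and that $B$ consists of the last indices with $u_i=\beta$. Then $u-\be_B$ is also weakly decreasing, and \eqref{eq:dom} gives
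\[
 \xi(u)=\xi(u-\be_B)\prod_{i\in B}(\omega_i-t_{\beta-1,i}).
\]
Apply these factors to $\xi(v)$ in increasing order of $i$, using Theorem \ref{thm:monk}. When the turn of $i$ comes, its entry is still $\alpha$. There are three kinds of terms.
\begin{itemize}
\item The entry is raised by one. We put $i$ in $N$.
\item The entry is exchanged with a larger one at a later index $j=\phi(i)$, with the coefficient $\Delta_{ij}$. We put $i$ in $H$. The entry at $j$ becomes $\alpha$, so $j$ cannot be used again.
\item The vector is unchanged. We put $i$ in $G$. The earlier indices with entry $\le\alpha$ are exactly those already in $G$, and their entries equal $\alpha$. So the coefficient is the $i$-th factor of $e_G$.
\end{itemize}
This proves the recursion. In the last claim, $e_G=0$ unless $G$ is empty.
\end{proof}

Finally we show that Corollary \ref{cor:positive} does not extend to the other filt schemes.

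\begin{prop}\label{prop:negative}
Let $E=\cO^{\oplus r}$ with the standard flag and $r\ge2$, and let $T$ be trivial. Let $\bl=(l_1,\dots,l_h)$ have positive entries, with $h\ge2$. Then there is a type $M$ such that one component of $\xi(M;1)^2$ in \eqref{eq:basis} is a divisor class of negative degree with respect to a polarization. In particular, for $C=\PP^1$ some structure constant of $A(\Filt(\bl))$ is negative.
\end{prop}

\begin{proof}
Let $M_j$ be the type with $\co(M_j)=1$ and $m_{j1}=1$. Take $M=M_h$. Let $I$ be the set of the last $l_h$ indices, so that $1\notin I$. By Lemma \ref{lem:merge}, the pull-back of $\xi(M;1)$ to $\Filt_n$ is $\sum_{i\in I}\xi(\be_i)$.

Let $i,i'\in I$, and expand $\xi(\be_i)\,\xi(\be_{i'})$ by Lemma \ref{lem:hecke} and Theorem \ref{thm:monk}. The class $\xi(\be_1)$ occurs only when $i=i'$, and then its coefficient is $-\Delta_{1i}$. By Lemma \ref{lem:merge} again, the $M_1$-component of $\xi(M;1)^2$ pulls back to $-\sum_{i\in I}\Delta_{1i}$ along the finite surjection $C^n\to C^{(M_1)}$. Hence it has negative degree.
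\end{proof}

\end{document}
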